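\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pcp}{\Phi_{\rm cp}}
\newcommand{\Pmax}{\Phi_{\max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Reverse Ostwald Ripening in Crowded Active Emulsions\\[4pt]
\large Stability, a packing limit and oscillations in Active Model B+}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Microphase separation in active field theories}\label{intro}

A passive emulsion coarsens because its small droplets feed its large ones by diffusion. Once time-reversal symmetry is broken, this traffic can run the other way. Tjhung, Nardini and Cates~\cite{Tjhung18} showed that it does so in Active Model B+ (AMB+) when a certain pseudotension is negative. As explained in the lectures of Cates~\cite{Cates19}, the critical radius then attracts rather than repels, so that a population of droplets approaches a common size. This gives a generic route to microphase separation in a conserved scalar field.

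That argument holds each droplet spherical and replaces its neighbours by a distant reservoir. The first assumption was examined, for a single flat interface, by Fausti {\em et al.}~\cite{Fausti21}. They found that undulations are governed by a separate capillary tension, which can stay positive when ripening is reversed. The regimes of AMB+ are now classified by the signs of these tensions~\cite{CatesNardini25}, and the tensions have been computed for general theories of fourth order in gradients~\cite{Burekovic26}. States with many droplets have been simulated~\cite{Tjhung18,Fausti24,Hertag25}, and have been reproduced by a reduced model whose variables are positions and sizes~\cite{Fausti24}. To our knowledge, however, no analytical theory allows droplets to deform one another, and it has not been determined when an emulsion of equal droplets is stable.

We address this question for any number of droplets, in any arrangement, allowing every deformation. The signs of the tensions turn out not to be enough. Reverse ripening stabilizes an emulsion only up to a maximum volume fraction, which always lies below close packing, and for which we find upper and lower bounds of the same order.

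The remainder of this Section fixes the model and states the results. Section~\ref{sharp} reduces AMB+ to a law of motion for interfaces of arbitrary shape. Section~\ref{stab} uses this law to prove stability for sufficiently separated droplets, and develops a test for instability. Section~\ref{packing} applies the test to obtain the packing limit. Section~\ref{osc} shows that two nearly touching droplets lose stability by oscillating, and Section~\ref{concl} concludes.

\subsection{Active Model B+}

Without noise and with unit mobility, AMB+ reads~\cite{Nardini17,Tjhung18}
\begin{equation}
\dot\phi=-\nabla\cdot\J,\qquad
\J=-\nabla\left[f'(\phi)-\kappa\nabla^2\phi+\lambda(\nabla\phi)^2\right]+\zeta(\nabla^2\phi)\nabla\phi ,
\label{amb}
\end{equation}
where $f$ is a double well and $\kappa>0$. We work in $d=2$ or $3$ dimensions. The word `droplet' covers both liquid clusters and vapour bubbles, and subscripts $i$ and $o$ label the phases inside and outside the droplets. A flat interface has a monotonic profile $\phi_0(y)$ that joins the binodal $\phi_i$ at $y=-\infty$ to the binodal $\phi_o$ at $y=+\infty$, with $f''>0$ at both.

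Following~\cite{Solon18,Tjhung18} we introduce the pseudodensity $\psi(\phi)$, with $\dd\psi/\dd\phi=\exp[(\zeta-2\lambda)\phi/\kappa]$. Writing $\psi_0(y)=\psi(\phi_0(y))$ and $\psi_{i,o}=\psi(\phi_{i,o})$, we define
\begin{equation}
\sigma_o=\int\left[\kappa\psi_0'\phi_0'-\zeta(\psi_0-\psi_i)\phi_0'^2\right]\dd y,\qquad
\sigma_i=\int\left[\kappa\psi_0'\phi_0'-\zeta(\psi_0-\psi_o)\phi_0'^2\right]\dd y .
\label{tensions}
\end{equation}
Here $\sigma_o$ is the pseudotension of~\cite{Tjhung18}, and $\sigma_i$ is the same quantity with the two phases exchanged. Since $\psi_0-\psi_i$ and $\psi_0-\psi_o$ have opposite signs, at most one of them is negative. Our subject is the regime where ripening is reversed ($\sigma_o<0$) but a flat interface is stable ($\sigma_i+\sigma_o>0$, as confirmed below). It is described by either of the two parameters
\begin{equation}
\eps=-\frac{\sigma_o}{\sigma_i}\in(0,1),\qquad
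\chi=\frac{2\sigma_i+d\sigma_o}{2(\sigma_i-\sigma_o)}=\frac{2-d\eps}{2(1+\eps)}<1 .
\label{params}
\end{equation}

\subsection{Main results}\label{results}

Consider $N$ spherical droplets of a common radius $R$, in unbounded space or in a periodic box. Let $2sR$ be the smallest distance between centres, counting periodic images, and write $s=\cosh\xi>1$. We take the sharp-interface limit, in which $R$ becomes large compared with the interfacial width at fixed geometry. Every such arrangement is then stationary.

We call an arrangement {\em stable} if, in the linearized dynamics at fixed total volume, all differences of size and all deformations decay exponentially while the centres come to rest. We call it {\em unstable} if some perturbation grows exponentially. Our results are as follows.

\medskip
\noindent(i) For every $N$ and every arrangement, the emulsion is stable if
\begin{equation}
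s^{-(d+2)}<\chi .\label{R1}
\end{equation}

\noindent(ii) For every $N\ge2$ and every arrangement, in unbounded space or a sufficiently large box, it is unstable if
\begin{equation}
\tfrac{3}{16}\,s^{-(d+2)}>\chi\qquad\hbox{or}\qquad \eps>\tanh\frac{(d+2)\xi}{2}.\label{R2}
\end{equation}

\noindent(iii) Consider periodic emulsions with unit cells of any size. Let $\Pmax$ be the supremum of the volume fractions of those that are stable in every box made of whole cells, and let $\Pcp$ be the close-packing fraction. For $\chi>0$,
\begin{equation}
\chi^{\frac{d}{d+2}}\;\le\;\frac{\Pmax}{\Pcp}\;\le\;
\min\left\{\Big(\frac{16\chi}{3}\Big)^{\frac{d}{d+2}},\;\Big[\cosh\frac{2\artanh\eps}{d+2}\Big]^{-d}\right\}<1 .
\label{R3}
\end{equation}
For $\chi\le0$, which occurs in $d=3$ when $2/3\le\eps<1$, no emulsion is stable.

\medskip
\noindent(iv) In $d=2$, a hexagonal lattice of droplets with area fraction $\Phi$ is stable for $\Phi<\Pcp\sqrt\chi$ and unstable for $\Phi>1.11\,\Pcp\sqrt\chi$.

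\medskip
\noindent(v) For an isolated pair in $d=2$ with gap $\delta\le0.06R$, the first instability met on raising $\eps$ is oscillatory. As $\delta/R\to0$ its threshold is asymptotic to $\sqrt{\delta/R}\,/\ln(R/\delta)$.

\medskip
The reduction in Section~\ref{sharp} is a formal matched asymptotic expansion, of the kind used for passive Model B by Pego~\cite{Pego89}; we do not prove its convergence. Statements (i--v) are proved for the resulting interface law with no further approximation.

\section{From field theory to interface dynamics}\label{sharp}

For a sphere, the curvature shifts of the chemical potential on the two sides of the interface are known~\cite{Tjhung18,Burekovic26}. The idea of applying them locally, so that two one-sided currents compete, was used in~\cite{Fausti21} to interpret the capillary instability. We need this as a quantitative law in a general geometry, so we derive it here.

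\subsection{Matching across a curved interface}

The nonlocal chemical potential of~\cite{Tjhung18,Cates19} can be avoided by rearranging the current as
\begin{gather}
\J=-\nabla\mu+\zeta\W,\qquad \W=(\nabla^2\phi)\nabla\phi-\tfrac12\nabla(\nabla\phi)^2,\\
\mu=f'(\phi)-\kappa\nabla^2\phi+(\lambda-\tfrac12\zeta)(\nabla\phi)^2 .\label{mu}
\end{gather}
Let the interface have outward normal $\n$, total curvature $H=\nabla\cdot\n$ and normal velocity $V$. In units of the interfacial width, we take all radii of curvature and all gaps to be of order $R\gg1$, and times to be of order $R^3$, so that $V=O(R^{-2})$.

In either bulk phase $\mu=\bar\mu+\mu_1$, where $\bar\mu$ is the coexistence value and $\mu_1=O(R^{-1})$ varies on the scale $R$. Then $\nabla^2\mu_1$ is of order $R^{-3}$, whereas $\dot\phi=O(R^{-4})$ and $\nabla\cdot\W=O(R^{-6})$. To leading order, therefore,
\begin{equation}
\nabla^2\mu_1=0,\qquad \J=-\nabla\mu_1=O(R^{-2}).\label{bulk}
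\end{equation}

Within the interface we write $\phi=\phi_0(y)+\phi_1+\dots$, with $y$ the signed normal distance and $\phi_1=O(R^{-1})$. Each tangential derivative brings a factor $1/R$, and $\nabla^2\phi=\partial_y^2\phi+H\phi_0'+O(R^{-2})$. Hence
\begin{equation}
\W=H\phi_0'^2\,\n+O(R^{-2}).
\end{equation}
The tangential current is $O(R^{-2})$, so its divergence is $O(R^{-3})$. At orders $R^0$ and $R^{-1}$, the continuity equation makes the normal current $J_y$ independent of $y$, and matching to (\ref{bulk}) makes it zero. At order $R^{-2}$ it reads $\partial_yJ_y=V\phi_0'$, which integrates to
\begin{equation}
(\phi_o-\phi_i)V=\partial_n\mu_1|_i-\partial_n\mu_1|_o .\label{stefan}
\end{equation}

The condition $J_y=0$ is met at order $R^0$ by the flat profile. At order $R^{-1}$, together with (\ref{mu}), it gives
\begin{equation}
\partial_y\mu_1=\zeta H\phi_0'^2,\qquad \mu_1={\cal L}\phi_1-\kappa H\phi_0',\label{inner}
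\end{equation}
where ${\cal L}=f''(\phi_0)-\kappa\partial_y^2+(2\lambda-\zeta)\phi_0'\partial_y$. Translation invariance implies ${\cal L}\phi_0'=0$. Moreover ${\cal L}$ is symmetric with the weight $\dd\psi/\dd\phi$ evaluated on $\phi_0$, so that $\int\psi_0'\,{\cal L}\phi_1\,\dd y=0$. The second equation in (\ref{inner}) thus requires
\begin{equation}
\int\psi_0'\,\mu_1\,\dd y=-\kappa H\int\psi_0'\phi_0'\,\dd y .
\end{equation}
We integrate the left side by parts, taking first $\psi_0-\psi_i$ and then $\psi_0-\psi_o$ as the primitive of $\psi_0'$, and use the first equation in (\ref{inner}). This yields the values of $\mu_1$ on the two faces of the interface:
\begin{equation}
\mu_1|_o=\frac{\sigma_oH}{\psi_i-\psi_o},\qquad \mu_1|_i=\frac{\sigma_iH}{\psi_i-\psi_o}.\label{GT}
\end{equation}

\subsection{The interface law}

Given a function $g$ on the interface, extend it harmonically into each phase, calling the extensions $u_i$ and $u_o$. Define the Dirichlet-to-Neumann operators $\Lambda_ig=\partial_nu_i$ and $\Lambda_og=-\partial_nu_o$. The system is closed, so in unbounded space $u_o$ is bounded and sends no net flux to infinity. Equations (\ref{bulk},\ref{stefan},\ref{GT}) then combine into
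\begin{equation}
V=-\frac{(\sigma_i\Lambda_i+\sigma_o\Lambda_o)H}{(\phi_i-\phi_o)(\psi_i-\psi_o)} .
\end{equation}
The denominator is positive. From now on we measure lengths in units of $R$, and choose the unit of time so that
\begin{equation}
V=-MH,\qquad M=\Lambda_i-\eps\Lambda_o .\label{law}
\end{equation}
Passive Model B corresponds to $\eps=-1$, for which (\ref{law}) is the Mullins--Sekerka flow~\cite{Pego89}.

Both $\Lambda_i$ and $\Lambda_o$ are symmetric in the surface inner product $\langle g,g'\rangle=\oint gg'$, whose norm we write as $\|g\|$. By Dirichlet's principle,
\begin{equation}
E_{i,o}[g]\equiv\langle g,\Lambda_{i,o}\,g\rangle=\min_u\int_{i,o}(\nabla u)^2,\label{dirichlet}
\end{equation}
where the minimum is over all $u$ in the relevant phase with boundary values $g$. Thus $\Lambda_i$ annihilates any function that is constant on each droplet separately. Because the outer phase is connected, $\Lambda_o$ annihilates only a constant shared by all droplets. In particular $M1=0$ for every shape of the interface. It follows that the total droplet volume is conserved and that any collection of equal spheres is stationary.

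For an undulation of wavenumber $q$ on a lone flat interface, $\Lambda_i=\Lambda_o=q$ and the relaxation rate is $(1-\eps)q^3$. This identifies the capillary tension as $(\sigma_i+\sigma_o)/2$. (Its $\zeta$ term agrees with that quoted in~\cite{CatesNardini23}; the preprint of~\cite{Fausti21} has $3\zeta/2$ in place of $\zeta$.)

A second example shows why crowding matters. Take a flat film of the outer phase, of thickness $\delta$, and bend it. Its two faces acquire opposite curvatures, so that $\Lambda_o=q\coth(q\delta/2)$ and the relaxation rate is
\begin{equation}
q^3\left[1-\eps\coth(q\delta/2)\right].
\end{equation}
This is negative at small $q$ for every $\eps>0$. The reversed current has only a short way to travel across the film, and so outweighs the restoring current on the other side. We must now find out when the gaps between droplets behave in this way.

\section{Stability of an emulsion}\label{stab}

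\subsection{Sizes, positions and shapes}

Displace our $N$ unit spheres outward by a small amount $h$. The curvature changes by $g=Lh$, where $L=-\nabla_S^2-(d-1)$ and $\nabla_S^2$ is the surface Laplacian. On spherical harmonics of degree $l$, this operator has the eigenvalue
\begin{equation}
L_l=(l-1)(l+d-1).
\end{equation}
Since $M1=0$ for every shape, the variation of $M$ does not enter the linearization of (\ref{law}), which is
\begin{equation}
\dot h=-Mg,\qquad \dot g=-LMg .\label{lin}
\end{equation}

Translations ($l=1$) do not change the curvature, so $g$ has no $l=1$ component on any droplet. We call such functions admissible, and split them as $g=a+b$. The {\em size} part $a$ is constant on each droplet, and the {\em shape} part $b$ contains the harmonics with $l\ge2$. Fixing the total volume means $\oint a=0$.

The excess interfacial area is $\frac12\langle g,L^{-1}g\rangle$, which is negative for sizes and positive for shapes. In a passive system $M$ is nonnegative and the area decreases; the negative directions then give ordinary ripening. For $\eps>0$, neither $L$ nor $M$ has a definite sign, and we need a substitute for the area.

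\subsection{A Lyapunov function}

We reverse the sign of the size contribution and define
\begin{equation}
Q=\frac{\|a\|^2}{d-1}+\langle b,L^{-1}b\rangle .
\end{equation}
By (\ref{lin}), $\dot Q/2=-\langle b-a,M(a+b)\rangle$. The cross terms cancel because $M$ is symmetric, and $\Lambda_ia=0$. We are left with
\begin{equation}
\tfrac12\dot Q=-\eps E_o[a]-\left(E_i[b]-\eps E_o[b]\right).\label{lyap}
\end{equation}
The cancellation means that, in the inner product defined by $Q$, sizes and shapes are coupled antisymmetrically.

The first term in (\ref{lyap}) is reverse Ostwald ripening with all many-body diffusion included. It is negative definite on the finite-dimensional space of sizes with $\oint a=0$. Suppose now that
\begin{equation}
\eps E_o[b]\le c\,E_i[b]\quad\hbox{for all shapes $b$, with some $c<1$.}\label{suff}
\end{equation}
Since $E_i[b]\ge2\|b\|^2\ge\langle b,L^{-1}b\rangle$, equation (\ref{lyap}) then makes $Q$ decay exponentially.

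The velocity of a centre has components proportional to $\langle Y,Mg\rangle=\langle MY,g\rangle$, with $Y$ an $l=1$ harmonic on that droplet. As $MY$ is a fixed smooth function, these components are bounded by a multiple of $Q^{1/2}$, and the centres converge. Hence (\ref{suff}) implies stability.

The stationary values of $E_i/E_o$ define Poincar\'e's variational problem~\cite{Khavinson07}, which also gives the plasmon resonances of metal particles. Our problem differs from that one by the special roles of $l=0$ and $l=1$.

\subsection{Separated droplets}

To verify (\ref{suff}) we need an upper bound on $E_o$, and any trial function in (\ref{dirichlet}) supplies one. The shells $1<r<s$ around the droplets do not overlap. On each droplet write $b=\sum_{l\ge2}Y_l$, with $Y_l$ of degree $l$, and in its shell take
\begin{equation}
u=\sum_{l\ge2}\frac{r^{-(l+d-2)}-\tau_l\,r^l}{1-\tau_l}\,Y_l,\qquad \tau_l=s^{-(2l+d-2)} .
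\end{equation}
This equals $b$ at $r=1$ and vanishes at $r=s$, and we set $u=0$ outside the shells. Summing over droplets and degrees,
\begin{equation}
E_i[b]=\sum l\,\|Y_l\|^2,\qquad E_o[b]\le\sum k_l\|Y_l\|^2,\qquad k_l=\frac{l+d-2+l\tau_l}{1-\tau_l}.\label{shell}
\end{equation}
The ratio $k_l/l$ decreases with $l$ and tends to one. Condition (\ref{suff}) therefore holds if $\eps k_2<2$. This inequality rearranges to $\tau_2<\chi$, which proves result (i).

\subsection{A test for instability}\label{test}

Failure of (\ref{suff}) does not by itself imply growth, since the sizes respond to the shapes. To allow for this we define, for $\gamma\ge0$ and $g=a+b$,
\begin{align}
T_\gamma[b]&=\max_a\,\langle g,(M+\gamma L^{-1})g\rangle\nonumber\\
&=E_i[b]+\gamma\langle b,L^{-1}b\rangle-\min_a\left\{\eps E_o[a+b]+\frac{\gamma\|a\|^2}{d-1}\right\},\label{T}
\end{align}
with no constraint on the constants $a$. We now show that {\em if $T_\gamma[b]<0$ for some shape $b$ and some $\gamma\ge0$, then the emulsion is unstable.}

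Because $T_\gamma[b]\le T_0[b]+\gamma\langle b,L^{-1}b\rangle$, we may assume $\gamma>0$. The maximizing $a$ is linear in $b$, so $T_\gamma$ is a quadratic form. Choosing $a=0$ and using (\ref{shell}) gives
\begin{equation}
T_\gamma[b]\ge\sum\left(l-\eps k_l+\gamma/L_l\right)\|Y_l\|^2 .\label{coercive}
\end{equation}
As $\eps<1$, these coefficients grow linearly with $l$. The form therefore has a discrete spectrum, and its lowest eigenvalue is attained. This eigenvalue is continuous in $\gamma>0$, since $\gamma$ enters (\ref{T}) only through terms that are bounded in the norm $\|b\|$. It is negative at the given $\gamma$, and by (\ref{coercive}) it is positive at large $\gamma$. It must vanish at some $\gamma_*>0$.

Take the null vector $b$ at $\gamma_*$, and add to it the maximizing $a$. The sum $g$ makes $\langle g,(M+\gamma_*L^{-1})g\rangle$ stationary with respect to both sizes and shapes. Hence $(M+\gamma_*L^{-1})g$ has only $l=1$ components. Applying $L$ gives $-LMg=\gamma_*g$, which is a growing solution of (\ref{lin}). Integrating this equation over the interface gives $\oint g=0$, so the mode conserves volume, as required.

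The test has a second useful property: {\em if a group of droplets satisfies it in isolation, so does every emulsion containing that group.} To see this, set $b=0$ on the additional droplets. Any trial field $u$ for the full emulsion is then constant on the surface of each of them. We can continue $u$ into their interiors by these constants, at no cost in (\ref{dirichlet}), and obtain a trial field for the group alone. The extra droplets thus cannot lower the minimum in (\ref{T}), and $T_\gamma[b]$ stays negative.

The same holds in a sufficiently large periodic box. There the minimum in (\ref{T}) is bounded below by that for the group alone, with the Dirichlet integral restricted to a large ball having a free boundary. As the ball grows, this lower bound increases to the unbounded-space value. (After fixing an additive constant if $\gamma=0$, a subsequence of the minimizers converges weakly on bounded sets, and the integral is lower semicontinuous.) A strict inequality $T_\gamma[b]<0$ therefore survives.

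\section{The packing limit}\label{packing}

\subsection{Quadrupolar modes}

The test calls for lower bounds on $E_o$, which we obtain from trial currents. Let $b$ equal an $l=2$ harmonic $b_j$ on droplet $j$. Suppose that $U$ is harmonic except at the centres, is periodic or decays like a quadrupole field, and has about each centre an expansion
\begin{equation}
U=r^{-d}b_j+\sum_{l\ge0}r^lZ_{jl},\qquad Z_{j2}=-\alpha b_j .\label{U}
\end{equation}
Here $Z_{jl}$ has degree $l$, and $\alpha\ge0$ is the same for all $j$.

On each sphere, $\partial_rU$ has zero mean and its $l=2$ part is $-(d+2\alpha)b_j$. If $u$ is the outer harmonic extension of $a+b$, Green's identity gives
\begin{align}
\int_o\nabla u\cdot\nabla U&=(d+2\alpha)\|b\|^2,\\
\int_o(\nabla U)^2&=(1-\alpha)(d+2\alpha)\|b\|^2-\sum_j\sum_{l\ne2}l\,\|Z_{jl}\|^2 .
\end{align}
The second line shows that $\alpha<1$. The Cauchy--Schwarz inequality then gives, for every $a$,
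\begin{equation}
E_o[a+b]\ge\frac{d+2\alpha}{1-\alpha}\,\|b\|^2 .
\end{equation}
Since $E_i[b]=2\|b\|^2$, we have $T_0[b]<0$ whenever $\eps(d+2\alpha)>2(1-\alpha)$. The emulsion is therefore unstable if
\begin{equation}
\alpha>\chi .\label{alpha}
\end{equation}

A lone droplet has $\alpha=0$ and is unstable for $\chi<0$. In three dimensions this happens once $2\sigma_i+3\sigma_o<0$, while the capillary tension is still positive.

For a pair at distance $2s$, take $b_1=-b_2=Y$, where $Y$ is symmetric about the line of centres and equals one at its poles. Let $U$ be the sum of the two quadrupole fields. At a distance $x$ along the axis from the first centre, the second droplet contributes $-(2s-x)^{-d}$. An axisymmetric harmonic function is fixed by its values on the axis, so $\alpha$ can be read from the coefficient of $x^2$:
\begin{equation}
\alpha=\frac{d(d+1)}{2\,(2s)^{d+2}}=\frac{3}{16}\,s^{-(d+2)}\qquad(d=2,3).
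\end{equation}
Applying this to the closest pair in an emulsion proves the first part of result (ii).

\subsection{The hexagonal lattice}

Hexagonal lattices of droplets are seen in simulations of AMB+~\cite{Hertag25}. For these we can do better by deforming all the droplets together. Using a complex coordinate $z=re^{i\theta}$, put the centres at $z_{mn}=2s(m+ne^{i\pi/3})$, in a box with an even number of rows, and take
\begin{equation}
U=-\im\sum_n(-1)^n\sum_m(z-z_{mn})^{-2}.
\end{equation}
Each sum over $m$ is an inverse squared sine that decays exponentially with $|n|$. So $U$ converges, is periodic along the rows, and changes sign from one row to the next. Expanding about any centre gives (\ref{U}), with $b_{mn}=(-1)^n\sin2\theta$ and
\begin{equation}
\alpha=\frac{3G}{16s^4},\qquad G=\sum_{(m,n)\ne(0,0)}\frac{(-1)^n}{(m+ne^{i\pi/3})^4}.
\end{equation}

Without the alternating sign this sum would vanish by sixfold symmetry. Hence $G$ is twice the sum over even rows, which form the rectangular lattice $m+i\sqrt3\,k$. The row $k=0$ contributes $\pi^4/45$. Every other row contributes
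\begin{equation}
\sum_m(m+i\sqrt3\,k)^{-4}=\frac{8\pi^4}{3}\sum_{j\ge1}j^3e^{-2\pi\sqrt3\,|k|j}>0 .
\end{equation}
Thus $G>2\pi^4/45$, and $\alpha>\pi^4/(120s^4)$.

For this lattice $\Phi=\Pcp/s^2$. By (\ref{alpha}) it is unstable when $\Phi/\Pcp>\sqrt{120\chi}/\pi^2$, and by (\ref{R1}) it is stable when $\Phi/\Pcp<\sqrt\chi$. Since $\sqrt{120}/\pi^2<1.11$, this proves result (iv).

\subsection{Narrow gaps in two dimensions}\label{gap2}

Quadrupoles do not reveal an instability at small $\eps$, where the dangerous modes are concentrated in the gaps. For two discs these modes can be found by conformal mapping, as in the plasmon problem~\cite{Bonnetier13}.

Put the centres at $z=0$ and $z=2s$, and define
\begin{equation}
p=e^{-\xi},\qquad w=\frac{p-z}{1-pz}.
\end{equation}
This maps the first disc to itself. It also maps the part of the outer phase with $\re z<s$ to the annulus $1<|w|<e^{\xi}$. On the first circle we write $g=g_0+\re\sum_{n\ge1}g_nw^n$, and we quote all quadratic forms per disc.

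Perturbations that are even or odd under reflection in the line $\re z=s$ evolve independently. For odd ones, the outer field vanishes at $|w|=e^\xi$. Conformal invariance of the Dirichlet integral then gives
\begin{equation}
E_i=\pi\sum_{n\ge1}n|g_n|^2,\qquad E_o=\frac{2\pi g_0^2}{\xi}+\pi\sum_{n\ge1}n\coth(n\xi)\,|g_n|^2 .\label{pairE}
\end{equation}
For even ones, the $g_0$ term is absent and $\coth$ becomes $\tanh$. In that case $E_o\le E_i$, so even perturbations always decay, and we need only consider odd ones.

The $l=1$ part of $g$ vanishes when its inner extension has no gradient at $z=0$, that is, at $w=p$. Admissibility therefore means
\begin{equation}
\sum_{n\ge1}np^ng_n=0 .\label{constraint}
\end{equation}
Changing $a$ only shifts $g_0$, so at $\gamma=0$ the optimum in (\ref{T}) is $g_0=0$. Hence
\begin{equation}
T_0=\pi\sum_{n\ge1}n\,m_n|g_n|^2,\qquad m_n=1-\eps\coth n\xi ,
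\end{equation}
subject to (\ref{constraint}). The $m_n$ increase with $n$, and $T_0$ is positive definite for $\eps\le\tanh\xi$.

For $\tanh\xi<\eps<\tanh2\xi$, only $m_1$ is negative. Minimizing over $g_2,g_3,\dots$ at fixed $g_1$, using the Cauchy--Schwarz inequality in (\ref{constraint}), gives
\begin{equation}
\min T_0=\pi|g_1|^2\,\frac{m_1F(\eps)}{\sum_{n\ge2}np^{2n}/m_n},\qquad
F(\eps)=\sum_{n\ge1}\frac{n\,e^{-2n\xi}}{1-\eps\coth n\xi}.\label{secular}
\end{equation}
On this interval $F$ increases from $-\infty$ to $+\infty$, so it has a single root $\eps_0$. Also $T_0$ decreases with $\eps$. It is therefore positive definite for all $\eps<\eps_0$, and takes negative values for all $\eps>\eps_0$. Since $\eps_0<\tanh2\xi$, this proves the second part of result (ii) for $d=2$.

\subsection{Narrow gaps in three dimensions}

In $d=3$ we use images. Put the centres at $\pm s\,\boldsymbol{e}_1$, and define
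\begin{equation}
U_\pm=\frac{x_2x_3}{|\x\mp\boldsymbol{e}_1\sinh\xi|^5},\qquad \tau=e^{-5\xi}.
\end{equation}
On the sphere centred at $+s\,\boldsymbol{e}_1$, the distances to the two singular points have the constant ratio $e^{-\xi}$, so that $U_-=\tau U_+$ there. Thus $U_-$ and $\tau U_+$ are the regular and the decaying harmonic functions with the same values on that sphere. Comparing $r^l$ with $r^{-l-1}$ term by term shows that $\tau\partial_rU_+=-\partial_rU_--U_-$ on it.

Let $b$ be the boundary values of $U_+-U_-$ on both spheres. On the sphere just considered, the inner extension of $b$ is $(\tau^{-1}-1)U_-$, and so
\begin{equation}
\Lambda_ob=(\tau^{-1}+1)\,\partial_rU_-+\tau^{-1}U_-=\coth(5\xi/2)\,\Lambda_ib+\frac{b}{1-\tau}.
\end{equation}
The last expression holds on the other sphere too, by symmetry. Hence $E_o[b]>\coth(5\xi/2)E_i[b]$.

Now $b$ has azimuthal wavenumber two about the line of centres. It is therefore a pure shape, and $E_o[a+b]=E_o[a]+E_o[b]\ge E_o[b]$ for every $a$. It follows that $T_0[b]<0$ for $\eps>\tanh(5\xi/2)$, which completes result (ii).

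\subsection{The maximum volume fraction}

No packing of equal balls is denser than $\Pcp$, which equals $\pi/\sqrt{12}$ in $d=2$~\cite{FejesToth} and $\pi/\sqrt{18}$ in $d=3$~\cite{Hales05}. Balls of radius $s$ about our droplet centres do not overlap, so every periodic emulsion obeys
\begin{equation}
\Phi\le\Pcp\,s^{-d}.
\end{equation}
Equality holds for the hexagonal and face-centred cubic lattices. Applying (\ref{R1}) to these lattices gives the lower bound in (\ref{R3}).

Conversely, an emulsion that is stable in arbitrarily large boxes can satisfy neither inequality in (\ref{R2}). It must have $s^{-(d+2)}\le16\chi/3$ and $\xi\ge2\artanh\eps/(d+2)$, which give the upper bound. For $\chi\le0$ the first of these requirements is impossible. This proves result (iii).

The two bounds differ by a factor of less than $2.31$ in $d=2$, and less than $2.74$ in $d=3$. In particular they determine how the stable range closes: $\Pmax$ is of order $\chi^{1/2}$ in two dimensions and of order $\chi^{3/5}$ in three.

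Everything is explicit on the line $\zeta=2\lambda$, for a symmetric $f$ with minima at $\pm1$. There $\psi=\phi$ and the flat profile is the passive one, with tension $\sigma_{\rm eq}$. For vapour bubbles, (\ref{tensions}) reduces to the known values $\sigma_{i,o}=\sigma_{\rm eq}(1\pm\zeta/\kappa)$~\cite{Tjhung18,Fausti21}. Ripening is reversed for $\zeta>\kappa$, and the capillary tension keeps its passive value at every $\zeta$. The signs of the tensions thus give no hint of an instability anywhere on this half-line. Yet
\begin{equation}
\chi=\frac{\kappa}{\zeta}\quad(d=2),\qquad \chi=\frac{5\kappa-\zeta}{4\zeta}\quad(d=3).
\end{equation}
At $\zeta=4\kappa$, for instance, the hexagonal bubble lattice is stable at $\Phi=0.45$ and unstable at $\Phi=0.51$. In three dimensions, no emulsion of equal spherical bubbles is stable for $\zeta\ge5\kappa$.

\section{Oscillating droplet pairs}\label{osc}

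We return to the two discs of Section~\ref{gap2}. It is natural to expect their stability boundary to lie at the root $\eps_0$ of (\ref{secular}). For narrow gaps this is false, because of the antisymmetric coupling between sizes and shapes. Such couplings are a familiar source of oscillation in systems with two nonreciprocally interacting fields~\cite{Fruchart21}, but here there is only one field. We write $\eps_c$ for the infimum of the values of $\eps$ at which the pair is unstable.

\subsection{The threshold near contact}

For an odd shape $b=\re\sum_{l\ge2}\beta_lz^l$ we have $E_i=\pi\sum l|\beta_l|^2$. The coefficient $g_0$ is the value of the inner extension at $w=0$, that is, at $z=p$. By the Cauchy--Schwarz inequality,
\begin{equation}
\pi g_0^2\le\Theta E_i,\qquad \Theta=\sum_{l\ge2}\frac{p^{2l}}{l}=-\ln(1-p^2)-p^2 .
\end{equation}
Equation (\ref{pairE}) then gives $E_o\le(2\Theta/\xi+\coth\xi)E_i$. By (\ref{suff}), the pair is stable if
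\begin{equation}
\xi/\eps>2\Theta+\xi\coth\xi .\label{logstable}
\end{equation}

In the other direction we apply the test with $\beta_l=p^l/l$ and $\gamma=2$. Since $\sum_{l\ge2}1/[l^2(l^2-1)]=7/4-\pi^2/6<1/8$, the first two terms of (\ref{T}) add up to less than $\pi(\Theta+1/4)$. For the third term, symmetry lets us take $a$ odd, and then $g_0=\Theta+a$. Keeping only the $g_0$ term in (\ref{pairE}), the minimum is at least
\begin{equation}
2\pi\min_a\left[\frac{\eps}{\xi}(\Theta+a)^2+2a^2\right]=\frac{2\pi\Theta^2}{\xi/\eps+1/2}.
\end{equation}
Using $\Theta^2>(\Theta+1/4)(\Theta-1/4)$, we find that $T_2[b]<0$, and so the pair is unstable, if
\begin{equation}
\xi/\eps<2\Theta-1 .\label{logunstable}
\end{equation}
By Section~\ref{test}, this conclusion also holds for any emulsion containing the pair.

As the gap $\delta=2(\cosh\xi-1)\simeq\xi^2$ closes, $\Theta=\ln(1/\xi)+O(1)$. The bounds (\ref{logstable},\ref{logunstable}) then agree to leading order, and
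\begin{equation}
\eps_c=\frac{\sqrt\delta}{\ln(1/\delta)+O(1)} .\label{epsc}
\end{equation}
This is smaller by a logarithmic factor than $\eps_0$, which exceeds $\tanh\xi\simeq\sqrt\delta$.

\subsection{Oscillatory onset}

We next show that $\eps_c<\eps_0$ over a definite range of gaps. The method is to find the sign of the excess area of the marginal mode at $\eps_0$. This sign plays the part of the Krein signature in Hamiltonian stability theory~\cite{Kapitula13}.

At $\eps=\eps_0$, define $g^*$ by $g_0=0$ and $g_n=p^n/m_n$. It is admissible because $F(\eps_0)=0$. For any odd $g'$, equation (\ref{pairE}) gives
\begin{equation}
\langle g',Mg^*\rangle=\pi\re\sum_{n\ge1}np^ng_n' ,
\end{equation}
which vanishes whenever $g'$ is admissible. So $Mg^*$ is a nonzero $l=1$ function: in this mode the pair drifts along its axis without changing shape.

Let $b^*$ be the shape part of $g^*$. Adding an odd size perturbation $a'$ to $g^*$ changes $\langle g,Mg\rangle$ from zero to $-\eps_0E_o[a']$. The maximum in (\ref{T}) is therefore reached at $a'=O(\gamma)$, and
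\begin{equation}
T_\gamma[b^*]=\gamma\,\langle g^*,L^{-1}g^*\rangle+O(\gamma^2).\label{krein}
\end{equation}
If the excess area is negative, then $T_\gamma[b^*]<0$ for small $\gamma>0$. By continuity this remains true for $\eps$ slightly below $\eps_0$, and hence $\eps_c<\eps_0$.

To bound the excess area, we use $1/(l^2-1)\le l/6$ for $l\ge2$. With $a$ now denoting the mean of $g^*$ on the first circle,
\begin{equation}
\langle g^*,L^{-1}g^*\rangle\le-2\pi a^2+\frac{E_i[g^*]}{6}=-2\pi a^2+\frac{\pi}{6}\sum_{n\ge1}ng_n^2 .\label{area}
\end{equation}
Set $t_n=p^ng_n$, which is positive for $n\ge2$. The mean $a$ is the value of the inner extension at $w=p$. Together with (\ref{constraint}), this gives
\begin{equation}
t_1=-\sum_{n\ge2}nt_n,\qquad a=\sum_{n\ge1}t_n=-\sum_{n\ge2}(n-1)t_n .
\end{equation}
Hence $|t_1|\le2|a|$, so that $g_1^2\le4a^2/p^2$.

For $n\ge2$ we have $m_n\ge m_2>0$. This gives $g_n\le p^{n-2}g_2$, and thus $t_2t_n\ge p^4g_n^2$. Therefore
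\begin{equation}
a^2\ge t_2^2+2\sum_{n\ge3}(n-1)\,t_2t_n\ge\frac{p^4}{2}\sum_{n\ge2}ng_n^2 .
\end{equation}
Altogether $\sum_{n\ge1}ng_n^2\le(4/p^2+2/p^4)a^2$, and (\ref{area}) is negative if $p^2>(1+\sqrt7)/6$. Since $\delta=p+1/p-2$, this condition covers all $\delta\le0.06$. We have not tried to optimize this range.

It remains to see how stability is lost at $\eps_c$. In the inner product defined by $Q$, the operator $-LM$ is the sum of two parts. One is self-adjoint; by (\ref{lyap},\ref{shell}) it is bounded above and has a discrete spectrum. The other is the antisymmetric coupling, which is bounded and of finite rank. The associated form depends linearly on $\eps$. Consequently the eigenvalues move continuously with $\eps\in(0,1)$, and those with nonnegative real part stay in a bounded region on any closed subinterval~\cite[Chap.~VII]{Kato}.

By result (i), $\eps_c>0$, so at $\eps_c$ some eigenvalue lies on the imaginary axis. This eigenvalue cannot be zero. A zero mode would make $\langle g,Mg\rangle$ stationary and so would have $T_0[b]=0$. For $\eps<\eps_0$ this forces $b=0$, then $E_o[a]=0$, and finally $a=0$.

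{\em The pair therefore loses stability through eigenvalues $\pm i\omega$ with $\omega\ne0$.} Together with (\ref{epsc}), this proves result (v). The critical mode must have $a\ne0$, since the shape sector alone is self-adjoint and has real eigenvalues. The two droplets thus pass material back and forth while their shapes oscillate.

\section{Conclusion and outlook}\label{concl}

We have extended the theory of reverse Ostwald ripening from spherical droplets in a mean field to deformable droplets in an arbitrary arrangement. When the droplets are separated according to (\ref{R1}), the mean-field conclusion survives every small perturbation, for any number of droplets. At closer spacing, the same reversed current that equalizes their sizes destabilizes the layers of fluid between them. The outcome is the packing limit (\ref{R3}), which depends on the ratio of the two pseudotensions and cannot be inferred from their signs. In three dimensions the stable range disappears before a flat interface becomes unstable. In two dimensions a close pair becomes unstable by oscillating.

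Sections~\ref{stab}--\ref{osc} use only the law (\ref{law}), so they apply to any model with that sharp-interface limit. They concern linear stability without noise, and they require the gaps as well as the radii to be large compared with the interfacial width. The oscillatory range established here therefore needs large droplets. Result (iv) involves wide gaps when $\chi$ is not close to one, and should be the easiest to test by simulation.

Several questions remain open. We have not determined whether the oscillation saturates or ends in coalescence, nor what replaces an emulsion beyond the packing limit. We also do not know whether the hexagonal and face-centred cubic lattices are the arrangements that attain $\Pmax$. Finally, noise continually nucleates bubbles in the steady states of AMB+~\cite{Tjhung18,Fausti24}. It would be interesting to learn whether the instability found here limits how crowded those bubbles become.

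\end{document}
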